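\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{ThmConv}{Theorem \ref{Thm_convexity}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\sW}{\overline{W}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\const}{\mathrm{const}}

\title{Kostant convexity for affine buildings:\\ a proof in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

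\begin{document}
\maketitle

\section*{Introduction}

In a symmetric space of non-compact type, the Iwasawa projection sends an orbit of the stabilizer of the origin onto the convex hull of a Weyl group orbit. This is Kostant's theorem \cite{Kostant}. Hitzelberger's thesis \cite{Thesis} treats automorphisms, Suzuki--Ree buildings and convexity, and our subject is its main result on the last of these: the counterpart of Kostant's theorem for affine buildings.

Let $A$ be an apartment with origin $0$, fundamental Weyl chamber $\Cf$ and spherical Weyl group $\sW$. Let $r$ be the retraction onto $A$ centered at the germ of $\Cf$ at $0$, which in a simplicial building is the fundamental alcove. Let $\rho$ be the retraction onto $A$ centered at the chamber $\partial(-\Cf)$ at infinity.

\begin{ThmConv}
Let $X$ be a thick simplicial affine building and $\QQ$ its co-root lattice, or let $X$ be a thick generalized affine building with the full affine Weyl group and $\QQ$ the group of all translations. Then every special vertex $x$ of $A$ satisfies
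$$\rho(r^{-1}(\sW.x))=\conv(\sW.x)\cap(x+\QQ).$$
\end{ThmConv}

In the second case every point is special and the right hand side is the whole convex hull. The ordered group $\Lambda$ need not be archimedean there, and the root system need not be crystallographic. No group action is assumed in either case.

\subsubsection*{Earlier proofs}

The hard inclusion is ``$\supset$''. For simplicial buildings it is deduced in \cite[Section 3]{Thesis} and \cite{Forum} from the character formula of Gaussent and Littelmann \cite{GL}, by lifting positively folded galleries to the building. Parkinson and Ram \cite{PR} replaced the character formula by a construction of folded galleries with root operators, applied along a reduced word for the longest element of $\sW$. Their method is adapted to generalized affine buildings in \cite[Section 8]{Thesis} and \cite{Schwer}. There the inclusion ``$\subset$'' needs residues and a finite covering property of segments in addition. For $p$-adic groups see also \cite{Rapoport, Haines}.

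\subsubsection*{The argument}

We prove the theorem for all chambers at infinity at once. This allows us to move the chamber, so that no gallery or path ever has to be lifted. Call a point of the right hand side \emph{attained} if it lies in the image for every chamber at infinity. The hard inclusion comes down to two statements.
\begin{itemize}
\item[\ref{Prop_string}] If the top of a string in the direction of a simple co-root is attained, then so is the whole string.
\item[\ref{Prop_generation}] A subset of the right hand side which has this property and contains the dominant element of $\sW.x$ is everything.
\end{itemize}
To reach a point of the string from a chamber $c$, we take a point $p$ which gives the top from a neighbor $c'$ of $c$. The easy inclusion forces $p$ to lie straight ahead in the direction of $c'$. Its image from $c$ is then dictated by the wall at which $c'$ branches off, and thickness lets us choose this wall.

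Both inclusions rest on a single lemma about two adjacent chambers at infinity. We use no folded galleries, root operators, reduced words, residues or representations, and the geometric part of the proof is common to both classes of buildings.

Several ingredients are borrowed. Reduction to rank one is already present in \cite{Kostant}, and moving as far as possible along simple co-roots is an idea of \cite{PR}. The first assertion of Lemma~\ref{Lem_fold} is the sundial configuration, attributed to Kramer in \cite{Thesis}; see also \cite{BS} and \cite[Proposition 2.9]{Rousseau}. We prove it again here. The induction in Proposition~\ref{Prop_image} is the one by which H\'ebert splits apartments of masures \cite[Proposition 3.7]{Hebert}. The simplicial half of Lemma~\ref{Lem_highest} is the usual argument for saturated sets \cite[13.4]{Humphreys}. The step which we have not found elsewhere is Proposition~\ref{Prop_string}.

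Section~\ref{Sec_model} deals with the model space and Section~\ref{Sec_buildings} with retractions. The theorem is proved in Section~\ref{Sec_convexity}, and Section~\ref{Sec_application} restates it for groups.

\section{The model space}\label{Sec_model}

\subsection{Definitions and basic properties}

\begin{notation}\label{Not_model}
Let $\RS$ be a finite reduced root system with simple roots $\alpha_i$, $i\in I$. Let $F\subset\R$ be a field containing all numbers $\alpha(\beta^\vee)$, and let $\Lambda$ be a totally ordered $F$-vector space. The model space is $\MS=\bigoplus_{i\in I}\Lambda\alpha_i^\vee$. Roots are viewed as linear maps $\MS\to\Lambda$, and $\sW$ is generated by the reflections $s_\alpha v=v-\alpha(v)\alpha^\vee$. There are two cases.
\begin{itemize}
\item In the \emph{simplicial case} $\RS$ is crystallographic, $\Lambda=F=\R$, and we put $L=\Z$.
\item In the \emph{generalized case} we put $L=\Lambda$.
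\end{itemize}
The walls are the sets $\{\alpha=k\}$ with $\alpha\in\RS$ and $k\in L$. The affine Weyl group is $\sW\ltimes\QQ$, where $\QQ=\bigoplus_i L\alpha_i^\vee$. A point $x$ is special if $\alpha(x)\in L$ for all roots $\alpha$.
\end{notation}

A point is \emph{dominant} if it lies in $\Cf=\{v:\alpha_i(v)\geq0\text{ for all }i\}$. We write $u\leq v$ if all coefficients of $v-u$ with respect to the $\alpha_i^\vee$ are non-negative. As over the reals, an orbit $\sW.v$ contains exactly one dominant point $v^+$, and $v\leq v^+$. The convex hull of an orbit is
$$\conv(\sW.x)=\{v\in\MS: wv\leq x^+\text{ for all }w\in\sW\}=\{v\in\MS:v^+\leq x^+\}.$$
This is the intersection of the dual half-apartments containing $\sW.x$, as in \cite{Thesis}. For $\Lambda=\R$ it is the ordinary convex hull.

\begin{notation}\label{Not_Pi}
Fix a special point $x$ and put $\lambda=x^+$ and $\Pi=\conv(\sW.x)\cap(x+\QQ)$. The sets $x+\QQ$ and $\Pi$ are $\sW$-invariant. For a simple root $\alpha$ and $k\in L$ the \emph{fold} at the wall $\{\alpha=k\}$ is the map
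$$\varphi_{\alpha,k}(v)=\begin{cases}v&\text{if }\alpha(v)\leq k,\\ s_\alpha v+k\alpha^\vee&\text{if }\alpha(v)\geq k.\end{cases}$$
\end{notation}

\subsection{Strings}

\begin{definition}
Let $\alpha$ be a simple root and $\mu\in\Pi$. The \emph{$\alpha$-string} of $\mu$ is $\Pi\cap(\mu+\Lambda\alpha^\vee)$. We call $\mu$ \emph{$\alpha$-maximal} if $\mu+t\alpha^\vee\notin\Pi$ for all $t>0$.
\end{definition}

The convex hull is given by finitely many linear inequalities, one for each coefficient of each $\lambda-wv$. Hence every $\alpha$-string contains an $\alpha$-maximal point, its \emph{top}. The string is $s_\alpha$-invariant, so its top $\mu$ satisfies $\alpha(\mu)\geq0$. The string consists of the points of $x+\QQ$ between $s_\alpha\mu$ and $\mu$, which are the points
$$\varphi_{\alpha,k}(\mu)=\mu-(\alpha(\mu)-k)\alpha^\vee\quad\text{with }k\in L,\ 0\leq k\leq\alpha(\mu).$$

\begin{lemma}\label{Lem_highest}
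If $\mu\in\Pi$ is $\alpha$-maximal for every simple root $\alpha$, then $\mu=\lambda$.
\end{lemma}
\begin{proof}
The point $\mu$ is dominant. Suppose that $\mu<\lambda$.

In the simplicial case $\Pi$ is finite, so there is a minimal $\nu\in\Pi$ with $\nu>\mu$. Write $\nu-\mu=\sum n_i\alpha_i^\vee$. This vector has positive norm, so there is an $i$ with $n_i>0$ and $\alpha_i(\nu-\mu)>0$. Then $\alpha_i(\nu)\geq1$, and $\nu-\alpha_i^\vee$ belongs to $\Pi$ because it lies between $\nu$ and $s_{\alpha_i}\nu$. By minimality it equals $\mu$. Hence $\mu$ is not $\alpha_i$-maximal.

In the generalized case let $J$ be the set of indices at which $\lambda-\mu$ has a non-zero coefficient. Fix $i\in J$, and let $\sW_J$ be generated by the $s_{\alpha_j}$ with $j\in J$. For $w\in\sW_J$ we have $w\mu\leq\mu$, so $\lambda-w\mu$ has strictly positive coefficients on $J$ and zero coefficients elsewhere. The same then holds for $\lambda-w\mu'$, where $\mu'=\mu+t\alpha_i^\vee$ and $t>0$ is small enough. Choose $w\in\sW_J$ with $\alpha_j(w\mu')\geq0$ for all $j\in J$. For $l\notin J$ the inequalities $\alpha_l(\alpha_j^\vee)\leq0$ give $\alpha_l(w\mu')\geq\alpha_l(\lambda)\geq0$. So $w\mu'$ is dominant and $w\mu'\leq\lambda$. Hence $\mu'\in\Pi$, and again $\mu$ is not $\alpha_i$-maximal.
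\end{proof}

\begin{prop}\label{Prop_generation}
Let $\Sigma\subset\Pi$ contain $\lambda$. Assume that, for every simple root $\alpha$, the set $\Sigma$ contains each $\alpha$-string whose top it contains. Then $\Sigma=\Pi$.
\end{prop}
\begin{proof}
Suppose that $\Sigma\neq\Pi$. If $\mu\in\Pi\setminus\Sigma$, then the top $\mu_\alpha$ of its $\alpha$-string is not in $\Sigma$ either. We find such a $\mu$ with $\mu=\mu_\alpha$ for all simple $\alpha$, which contradicts Lemma~\ref{Lem_highest}.

In the simplicial case take a maximal element of the finite set $\Pi\setminus\Sigma$.

In the generalized case let $N(\mu)$ count the defining inequalities of $\Pi$ which are equalities at $\mu$. This number is $\sW$-invariant. Choose $\mu\in\Pi\setminus\Sigma$ with $N(\mu)$ as large as possible, and such that $\mu$ is maximal in the finite set $\sW.\mu\setminus\Sigma$. Assume $\mu\neq\mu_\alpha$. If $\mu=s_\alpha\mu_\alpha$, then $\mu_\alpha$ is a larger element of $\sW.\mu\setminus\Sigma$, which is impossible. Otherwise $\mu$ lies strictly between the two ends of its string, so every equality at $\mu$ holds along the whole string. At the top a further inequality becomes an equality. Hence $N(\mu_\alpha)>N(\mu)$, which is impossible as well.
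\end{proof}

\section{Affine buildings}\label{Sec_buildings}

\subsection{Retractions}

\begin{notation}\label{Not_building}
In the simplicial case $X$ is the geometric realization of a thick affine building, with its complete apartment system and type-preserving charts $\MS\to X$. In the generalized case $X$ is an affine $\Lambda$-building in the sense of Bennett \cite{Bennett}, with affine Weyl group $\sW\ltimes\MS$. It is assumed to be thick as in \cite{Thesis}: each wall bounds a half-apartment which is the intersection of two apartments. We identify an apartment $A$ with $\MS$ by a chart, and define $r$ and $\rho$ as in the introduction.
\end{notation}

We use the following basic properties.
\begin{itemize}
\item[(B1)] Any two points lie in an apartment. A non-empty intersection of two apartments is an intersection of finitely many half-apartments, and on it any two of their charts differ by an element of the affine Weyl group.
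\item[(B2)] Parallel Weyl chambers share a sub-Weyl chamber. Their classes are the chambers of a spherical building $\partial X$ of type $\RS$, whose apartments are the boundaries $\partial B$ of the apartments $B$ of $X$.
\item[(B3)] Given a point and a chamber $c$ of $\partial X$, some apartment contains the point and has $c$ at infinity. Given a point and a germ of a Weyl chamber, some apartment contains both.
\item[(B4)] If three apartments pairwise intersect in half-apartments, they have a common point.
\end{itemize}
Properties (B1) and (B4) are Bennett's axioms (A2), (A3) and (A6). For (B2) and (B3) see \cite{Bennett, BS}; property (B3) is what makes $r$ and $\rho$ defined on all of $X$. For simplicial buildings see \cite[Chapter 11]{AB} and \cite{Parreau}, and recall that (B4) follows from the other axioms when $\Lambda=\R$ \cite[Section 3]{BS}.

The \emph{vector distance} of two points is $\delta(p,q)=(q-p)^+$, computed in any chart whose image contains both. Each point lies in an apartment which $r$ maps isomorphically onto $A$, fixing $0$. Therefore $r^{-1}(\sW.x)$ is the sphere
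$$X_\lambda=\{p\in X:\delta(0,p)=\lambda\}.$$

\begin{definition}\label{Def_h}
For a chamber $c$ of $\partial X$ choose a chart $f$ with $f(0)=0$ and $f(\Cf)\in c$. Let $h_c:X\to\MS$ be the retraction onto $f(\MS)$ centered at $c$, followed by $f^{-1}$.
\end{definition}

Thus $h_c(0)=0$, and on each apartment having $c$ at infinity $h_c$ is the inverse of a chart which sends $\Cf$ into the class $c$. Any two such apartments meet, so these properties determine $h_c$. For $c=\partial(-\Cf)$ we have $h_c=w_0\circ\rho$, where $w_0$ is the longest element of $\sW$.

Let $\alpha$ be a simple root. Two distinct chambers of $\partial X$ are \emph{$\alpha$-adjacent} if they share their panel of type $\alpha$. For such chambers $c$ and $d$, a comparison of charts gives
\begin{equation}\label{Equ_adjacent}
h_d=s_\alpha\circ h_c+\const\quad\text{on every apartment $B$ with }c,d\in\partial B.
\end{equation}

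\subsection{Adjacent chambers at infinity}

\begin{lemma}\label{Lem_fold}
Let $c$ and $c'$ be $\alpha$-adjacent, and let $B$ be an apartment with $c\in\partial B$ and $c'\notin\partial B$. Identify $B$ with $\MS$ by $h_c$. Then there is a $k\in L$ with the following properties.
\begin{enumerate}
\item There are apartments $B_-$ and $B_+$, both having $c'$ at infinity, with $B\cap B_-=\{\alpha\leq k\}$ and $B\cap B_+=\{\alpha\geq k\}$.
\item On $B$ we have $h_{c'}=\varphi_{\alpha,k}\circ h_c+\const$.
\item If an apartment having $c'$ at infinity meets $B$ in $\{\alpha\leq l\}$, then $l=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be the common panel of $c$ and $c'$, let $\pi'$ be the opposite panel in $\partial B$, and let $d\in\partial B$ be $\alpha$-adjacent to $c$. The wall through $\pi$ cuts $\partial B$ into roots $a_+\ni c$ and $a_-\ni d$. Let $e_\pm$ be the chamber of $a_\pm$ containing $\pi'$. Since $c'\neq c,d$, it is opposite both $e_+$ and $e_-$. Let $B_\pm$ be the unique apartment having $c'$ and $e_\pm$ at infinity. Its boundary contains $a_\pm$, which is the convex hull of $e_\pm$ and $\pi$. It also contains the convex hull of $c'$ and $\pi'$, which is another root.

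So any two of the three distinct apartments $B$, $B_+$, $B_-$ share a root at infinity. By (B1) and (B2) they intersect in a half-apartment, because the half-apartments containing their intersection all have this root at infinity. Write $B\cap B_-=\{\alpha\leq k\}$ and $B\cap B_+=\{\alpha\geq k'\}$. Then (B4) gives $k'\leq k$.

Now apply (\ref{Equ_adjacent}). On $B\cap B_-$ both $h_c$ and $h_{c'}$ equal $s_\alpha\circ h_d$ up to constants, so $h_{c'}=h_c+\const$ there. On $B\cap B_+$ we have $h_{c'}=s_\alpha\circ h_c+\const$. Both formulas hold on the strip $\{k'\leq\alpha\leq k\}$, so $\alpha$ is constant on it and $k'=k$. This proves 1 and 2. An apartment as in 3 has $c'$ and $e_-$ at infinity, and is therefore $B_-$.
\end{proof}

Thickness enters only through the following familiar property. We derive it from the definition for completeness.

\begin{lemma}\label{Lem_thick}
Let $B$ be an apartment with $c\in\partial B$, identified with $\MS$ by $h_c$. For every simple root $\alpha$ and every $k\in L$ there is an apartment $B'$ with $B\cap B'=\{\alpha\leq k\}$.
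\end{lemma}
\begin{proof}
Let $H$ be the wall $\{\alpha=k\}$ of $B$. In the simplicial case choose an alcove outside $B$ with a panel in $H$. This alcove and the half-apartment $\{\alpha\leq k\}$ form a set isometric to a subset of the Coxeter complex, so they lie in an apartment $B'$ \cite[Theorem 5.73]{AB}. By (B1) it has the required intersection with $B$.

In the generalized case thickness provides three half-apartments bounded by $H$, any two of which meet only in $H$. By (B1) each of them meets $B$ in $H$ or in a strip on one side of $H$. There are only two sides, so one of the three, say $D$, meets $B$ only in $H$. Pick $y\in H$. Let $S\subset D$ be the Weyl chamber based at $y$ whose panel in $H$ is that of $y+\Cf\subset B$, and let $c'=\partial S$. By (B1), in every apartment which contains $y$ and has $c'$ at infinity, $S$ is the Weyl chamber of class $c'$ based at $y$. Hence $c'\notin\partial B$, and Lemma~\ref{Lem_fold} gives a wall $\{\alpha=l\}$ and apartments $B_\pm$. If $l\neq k$, then $S$, viewed in whichever of $B_\pm$ contains $y$, would meet $B\setminus H$. So $l=k$ and we take $B'=B_-$.
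\end{proof}

\section{Kostant convexity}\label{Sec_convexity}

\begin{thm}\label{Thm_convexity}
With notation as in \ref{Not_model}, \ref{Not_Pi} and \ref{Not_building} we have
$$\rho(r^{-1}(\sW.x))=\conv(\sW.x)\cap(x+\QQ).$$
\end{thm}

\subsection{Images and preimages}

\begin{prop}\label{Prop_image}
For every chamber $c$ of $\partial X$ we have $h_c(X_\lambda)\subset\Pi$.
\end{prop}
\begin{proof}
Let $B$ be any apartment. We show, by induction on the gallery distance $n$ from $c$ to $\partial B$, that
\begin{equation}\label{Equ_bound}
w\bigl(h_c(q)-h_c(p)\bigr)\leq\delta(p,q)\quad\text{for all }p,q\in B\text{ and }w\in\sW.
\end{equation}
For $n=0$ this is the inequality $wv\leq v^+$. For $n>0$ apply Lemma~\ref{Lem_fold} to the first two chambers of a shortest gallery from $\partial B$ to $c$. It divides $B$ along a wall $H$ into two halves, each contained in an apartment to which the induction hypothesis applies. So we may assume that $H$ separates $p$ and $q$.

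Choose a chart of $B$ in which $q-p$ is dominant. Move from $p$ to $q$ by raising the coordinates $\alpha_i$ one after the other. Since $\Lambda$ is an $F$-vector space, we meet $H$ at some point $z$. Both $z-p$ and $q-z$ are dominant, so $\delta(p,q)=\delta(p,z)+\delta(z,q)$. Adding the inequalities for $(p,z)$ and $(z,q)$ gives (\ref{Equ_bound}).

For $q\in X_\lambda$ take $p=0$ to obtain $h_c(q)\in\conv(\sW.x)$. Moreover $\lambda$ and $h_c(q)$ are the preimages of $q$ under two charts. By (B1) they lie in the same orbit of the affine Weyl group, and this orbit is $x+\QQ$.
\end{proof}

\begin{prop}\label{Prop_string}
Let $\Sigma=\bigcap_c h_c(X_\lambda)$, where $c$ runs over all chambers of $\partial X$. If $\alpha$ is simple and $\mu\in\Sigma$ is $\alpha$-maximal, then $\Sigma$ contains the $\alpha$-string of $\mu$.
\end{prop}
\begin{proof}
Put $m=\alpha(\mu)$ and abbreviate $\varphi_k=\varphi_{\alpha,k}$. Given a chamber $c$ and $k\in L$ with $0\leq k\leq m$, we have to find $p\in X_\lambda$ with $h_c(p)=\varphi_k(\mu)$.

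Let $B$ be an apartment with $0\in B$ and $c\in\partial B$, and let $d\in\partial B$ be $\alpha$-adjacent to $c$. By Lemma~\ref{Lem_thick} some apartment $B'$ meets $B$ in $\{\alpha\circ h_c\leq k\}$. It contains $0$, and $d\in\partial B'$ while $c\notin\partial B'$. Let $c'\in\partial B'$ be $\alpha$-adjacent to $d$. We claim that
\begin{equation}\label{Equ_tripod}
h_d=s_\alpha\circ h_{c'}\quad\text{and}\quad h_c=\varphi_k\circ h_{c'}\quad\text{on }B'.
\end{equation}
The first formula is (\ref{Equ_adjacent}), with constant zero because both sides vanish at $0$. In the same way $h_d=s_\alpha\circ h_c$ on $B$. Hence $h_c=h_{c'}$ on $B\cap B'$, and this intersection is the half $\{\alpha\circ h_{c'}\leq k\}$ of $B'$. The second formula now follows from parts 2 and 3 of Lemma~\ref{Lem_fold}, applied to $B'$ with the roles of $c$ and $c'$ exchanged.

Since $\mu\in\Sigma$, there is a point $p\in X_\lambda$ with $h_{c'}(p)=\mu$. We show that it is the point we need.

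\emph{First, $p$ lies in an apartment having both $c'$ and $d$ at infinity.}
Let $E$ be an apartment with $p\in E$ and $c'\in\partial E$, and assume $d\notin\partial E$. By Lemma~\ref{Lem_fold} there are $l\in L$ and $v\in\MS$ with $h_d=\varphi_l\circ h_{c'}+v$ on $E$. The apartments $E$ and $B'$ share a Weyl chamber of class $c'$, and hence a point where $\alpha\circ h_{c'}\geq l$. Comparison with (\ref{Equ_tripod}) at this point gives $v=-l\alpha^\vee$. If $m<l$, then $h_d(p)=\mu-l\alpha^\vee$. By Proposition~\ref{Prop_image} the set $\Pi$ would then contain
$$s_\alpha h_d(p)=\mu+(l-m)\alpha^\vee,$$
although $\mu$ is $\alpha$-maximal. So $m\geq l$, and $p$ lies in the apartment $E_+$ of Lemma~\ref{Lem_fold}, which has $c'$ and $d$ at infinity.

\emph{Second, $h_c=\varphi_k\circ h_{c'}$ on every apartment $E$ having $c'$ and $d$ at infinity.}
The third chamber $c$ on their common panel is not in $\partial E$. So Lemma~\ref{Lem_fold} gives $l\in L$ and $v\in\MS$ with $h_c=\varphi_l\circ h_{c'}+v$ on $E$. The intersection $E\cap B'$ contains Weyl chambers of the classes $d$ and $c'$, so $\alpha\circ h_{c'}$ is unbounded on it in both directions. Compare with (\ref{Equ_tripod}) again. A point where $\alpha\circ h_{c'}\leq\min(k,l)$ gives $v=0$, and a point where $\alpha\circ h_{c'}\geq\max(k,l)$ then gives $l=k$.

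Together the two statements yield $h_c(p)=\varphi_k(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_convexity}}

\begin{proof}
For any chamber $c$ of $\partial X$, the chart $f$ of Definition~\ref{Def_h} satisfies $f(\lambda)\in X_\lambda$ and $h_c(f(\lambda))=\lambda$. So $\lambda\in\Sigma$. Propositions \ref{Prop_image}, \ref{Prop_string} and \ref{Prop_generation} give
$$\Pi=\Sigma\subset h_c(X_\lambda)\subset\Pi$$
for every $c$. For $c=\partial(-\Cf)$ we conclude that
$$\rho(r^{-1}(\sW.x))=\rho(X_\lambda)=w_0h_c(X_\lambda)=w_0\Pi=\Pi.\qedhere$$
\end{proof}

\section{Application and loose ends}\label{Sec_application}

Let a group $G$ act on $X$, let $K$ be the stabilizer of $0$ and let $U$ be a subgroup of $G$. Assume that $K.y=r^{-1}(\sW.y)$ and $U.y=\rho^{-1}(y)$ for all $y\in\QQ\subset A$. This is the situation of the groups with an affine and a split spherical $BN$-pair considered in \cite[Section 3.4]{Thesis}.

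\begin{corollary}
If $t,t'\in G$ map $0$ to points $x,x'$ of $\QQ$, then
$$Ut'K\cap KtK\neq\emptyset\iff x'\in\conv(\sW.x).$$
\end{corollary}
\begin{proof}
The double cosets meet if and only if the orbits $U.x'$ and $K.x$ do, that is, if and only if $x'\in\rho(r^{-1}(\sW.x))$. Now apply Theorem~\ref{Thm_convexity}.
\end{proof}

The thesis also states a conjecture for buildings which are thick only with respect to a smaller translation group \cite[Section 8.3]{Thesis}. We do not address it. In that setting a string need not have a top, so Proposition~\ref{Prop_generation} is not available.

\end{document}
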